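\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}^2}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\al}{\alpha}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\wt}{\widetilde}
\newcommand{\ov}{\overline}

\begin{document}

\title{Counting Genus-Three Plane Curves\\ with a Fixed Complex Structure by Residues}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We give a short algebraic proof of Zinger's formula for the number of plane
curves of degree~$d$ through $3d-4$ general points whose normalization is a given
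general curve of genus three.
An exact residue formula replaces the gluing analysis, and the correction terms
are read off from the plane geometry of the canonical quartic.
The same formula counts rational curves with a $(3,4)$-cusp.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background and Results}

Let $\Sigma$ be a general smooth complex projective curve of genus three.
Precisely, we assume that $\Sigma$ is not hyperelliptic and that its canonical quartic
has $24$ distinct flexes.
Fix $d\ge2$, put $N=3d-4$, and let $\mu=(\mu_1,\ldots,\mu_N)$ be general points of~$\PP$.
We write $n_{3,d}$ for the number of tuples $(y_1,\ldots,y_N;f)$ in which
$f\colon\Sigma\to\PP$ has degree~$d$, is birational onto its image, and sends $y_l$ to~$\mu_l$.
For $d=1$ the number $N$ is negative and there is no problem to pose.

The analogous numbers in genus zero were found by Kontsevich--Manin~\cite{KM} and
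Ruan--Tian~\cite{RT}.
In genus one they were obtained by degeneration in~\cite{P}, by comparison with the
symplectic invariant of~\cite{RT} in~\cite{I}, and recently by tropical methods in~\cite{CK}.
In genus two, the degeneration argument is in \cite{KQR,Z1} and the comparison is in~\cite{Z2}.
Aluffi and Faber~\cite{AF} computed $n_{3,4}$.
Zinger~\cite{Z4} determined all the numbers $n_{3,d}$ by comparing them with
the Ruan--Tian invariants $RT_{3,d}(\cdot;\mu)$.
The purpose of this paper is to give a simpler proof of his result.

\begin{thm}[{\cite[Theorem 1.1]{Z4}}]\label{main}
For every $d\ge2$, we have $n_{3,d}=RT_{3,d}(\cdot;\mu)-CR_3(\mu)$, where
\begin{align*}
\tfrac1{12}CR_3(\mu)={}&\big\lan 413a^2\psi^2+210a\psi^3+44\psi^4\big\ran_1\\
&-\big\lan 217a^2+84a(\psi_1+\psi_2)+16(\psi_1^2+\psi_2^2)+10\psi_1\psi_2\big\ran_2
+18\lan1\ran_3 .
\end{align*}
\end{thm}

Here $\lan\cdot\ran_k$ is integration over the space of $k$-tuples of rational curves
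of total degree~$d$ which share a marked point and together pass through~$\mu$.
The class $a$ is the hyperplane class at that point, and the $\psi_i$ are the cotangent classes.
Subsection~\ref{rat_sec} gives the definitions and matches them with those of~\cite{Z4}.

The only earlier proof known to us is that of~\cite{Z4}.
It rests on the gluing estimates and obstruction-bundle analysis of~\cite{Z2,Z3},
followed by nested computations of boundary contributions to Euler classes.
We use no result of these three papers.
Our tools are intersection theory~\cite{F}, the definition and axioms of
Gromov--Witten invariants \cite{RT,BF,B}, and classical facts on plane curves.

Several ideas below are borrowed.
Subtracting a correction from the symplectic invariant is the strategy of Ionel and Zinger.
The loci and multiplicities in Proposition~\ref{CR_prp}, and the values computed in
Sections~\ref{sing_sec} and~\ref{comp_sec}, were first found, in equivalent forms, in~\cite{Z4}.
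We evaluate every term by pushing it forward to a bundle over~$\PP$;
this extends the argument by which Zinger shows that one of the terms vanishes.
Hu and Li~\cite{HL} derive local equations for stable maps from their polar divisors.
Residues are used to obstruct the smoothing of contracted components in~\cite{V,RS},
and local models for contracted rational components appear in~\cite{KLZ}.
Coates and Manolache~\cite{CM} split the genus-one virtual class along the components of its cone.

\subsection{Summary}

The difference $RT_{3,d}(\cdot;\mu)-n_{3,d}$ comes from the stable maps that contract~$\Sigma$.
Near such a map, a map to $\PP$ is a pair of meromorphic functions with $d$ simple poles.
The moduli space is therefore cut out of a smooth space of principal parts by
the six residue conditions of Mittag-Leffler.
These are given exactly by~\eqref{nu}.
They factor as a matrix times a vector of monomials, and this determines
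the components of the normal cone together with their multiplicities.
Section~\ref{set_sec} carries this out.

Formula~\eqref{nu} also gives the $2$-jet of a rational map at a point of a contracted component.
In Section~\ref{sing_sec}, we use it to count rational curves with singularities.
In Section~\ref{comp_sec}, we evaluate the components of the cone.
Each evaluation is a question about points and tangent lines of the canonical quartic.

\section{The Computational Setting}\label{set_sec}

\subsection{Normal Cones}

Moduli spaces are regarded as stacks, and cycles have rational coefficients.
Local computations are made in analytic charts.
We put $T=T\PP$, so that $c(T)=1+3a+3a^2$, and we omit pull-backs from the notation.

Let $\nu$ be a section of a vector bundle $E$ on a smooth space~$Y$.
The normal cone of its zero scheme defines a cycle $C(\nu)$ on $E$ of pure dimension $\dim Y$.
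This cycle is the limit of the graphs of $\nu/\epsilon$ as $\epsilon\to0$.
It commutes with smooth pull-back, and its intersection $0^!C(\nu)$ with the zero section
represents $c_{\rm top}(E)\cap[Y]$; see \cite[Remark~5.1.1, \S14.1]{F}.
The description as a limit has two consequences.

\begin{itemize}
\item[(C1)] If $\nu=\Phi u$, where $\Phi$ is a fiberwise injective bundle map,
then $C(\nu)=\Phi(C(u))$.
\item[(C2)] Let $u=(v^{j_1}w_1,\ldots,v^{j_r}w_r,v^e)$, where $v,w_1,\ldots,w_r$
are part of a coordinate system and all $j_i<e$.
Then $\{v=w=0\}\times\C^{r+1}$ has multiplicity $e$ in $C(u)$.
Indeed, for general $u_0$ the equation $u=\epsilon u_0$ has exactly $e$ solutions $(v,w)$,
which are simple and tend to $0$ with~$\epsilon$.
If $u$ consists of several such blocks in separate coordinates, the multiplicities multiply.
\end{itemize}

\subsection{Spaces of Rational Maps}\label{rat_sec}

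Every space of degree-$d$ stable maps to $\PP$ has a morphism $\chi$ to the linear system $|\cO(d)|$,
which records the image cycle.
Let $H$ be the pull-back of the hyperplane class, and put
$$\lan\gamma\ran_X=\int_X\gamma H^N .$$
The class $H$ is the push-forward of $f^*[{\rm pt}]$ from the universal curve.
Multiplying by $H^N$ thus has the same effect as adding $N$ marked points
and requiring them to map to~$\mu$.

Let $W_k$ be the stack of unordered $k$-tuples $(f_1,\ldots,f_k)$ of one-pointed genus-zero stable maps,
of positive degrees with sum~$d$, whose marked points have the same image~$p$.
It is smooth and proper of dimension $N+6-2k$.
We pull back $T$ and $a$ by~$p$.
Let $\LL_i$ be the cotangent line at the $i$-th marked point, let $\psi_i=c_1(\LL_i)$,
and put $\lan\gamma\ran_k=\lan\gamma\ran_{W_k}$.
Symmetric expressions are integrated by ordering the maps and dividing by~$k!$.

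The space $\bar{\mathcal V}_k(\mu)$ of~\cite{Z4} is obtained from $W_k$ by adding
$N$ marked points mapping to~$\mu$.
The class $c_1(\mathcal L_i^*)$ of~\cite{Z4} is the cotangent class minus the divisors on which
the special point bubbles off with some of the added points, that is, the pull-back of~$\psi_i$.
Hence $\lan\gamma\ran_k=\lan\gamma,[\bar{\mathcal V}_k(\mu)]\ran$, and in particular
$\lan1\ran_3=|\bar{\mathcal V}_3(\mu)|$.

A \emph{type} is an unordered tuple $\e=(e_1,\ldots,e_k)$ of positive integers;
its \emph{weight} is $|\e|=\sum e_i$.
Let $W(\e)\subset W_k$ be the locus where each marked point lies on a noncontracted component
and $f_i-p$ vanishes there to order exactly~$e_i$.
The leading Taylor coefficient of $f_i-p$ spans a line $\ell_i\subset T_p$.

We next describe charts.
Given a one-pointed genus-zero stable map~$f$, take a general line as the line at infinity.
Then $f$ is a $\C^2$-valued meromorphic function with simple poles at smooth unmarked points.
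On each component~$R$, choose a coordinate $z_R$ which equals $\infty$ at the marked point
or at the node leading towards it.
If that node joins $R$ to~$R'$, deform the curve by
\begin{equation}\label{glue}
z_{R'}=c_R+t_Rz_R ,
\end{equation}
where $t_R=0$ gives back the node.
A pole on $R$ has principal part $r/(z_R-b)$, with $r\in\C^2$.
In genus zero, the principal parts and the value $p$ may be prescribed freely and determine the function.
So $p$ and the parameters $c_R,t_R,b,r$ are coordinates on a smooth chart of the moduli stack;
we do not divide by affine changes of the~$z_R$.
The substitution~\eqref{glue} turns $r/(z_R-b)$ into $t_Rr/(z_{R'}-c_R-t_Rb)$.
In the coordinate $z$ of the marked component we therefore have
\begin{equation}\label{taylor}
f-p=\sum_l\frac{\rho_l}{z-\beta_l}=\sum_{j\ge1}\al_jz^{-j},
\qquad \al_j=\sum_l\rho_l\beta_l^{j-1},
\end{equation}
where $\rho_l$ and $\beta_l$ are polynomials in the coordinates.
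Charts on $W_k$ are products of these with a common~$p$.
We then write $z_i,\rho_{il},\beta_{il},\al_{ij}$ for the data of~$f_i$.

\begin{lmm}\label{coord}
If the marked component of $f_i$ has degree $\delta_i$, then
$\al_{i1},\ldots,\al_{i\delta_i}$ can replace the residues on that component as coordinates.
Consequently, $W(\e)$ is empty or smooth of pure dimension $N+6-2|\e|$.
At a general point of each of its components, the domains are smooth and the lines $\ell_i$ are distinct.
In $W(1,1)$, the equation $\det(df_1,df_2)=0$ defines a smooth divisor.
\end{lmm}

\begin{proof}
By~\eqref{taylor}, the Jacobian of the change of coordinates is a Vandermonde matrix
in the distinct poles on the marked component.
The rest follows because $e_i\le\delta_i$ and $W(\e)$ is locally given by $\al_{ij}=0$ for $j<e_i$.
\end{proof}

For the three types of weight three, we denote the numbers $\lan1\ran_{\ov{W(\e)}}$
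by $m_3$, $m_{21}$, and~$m_{111}$.
Thus $m_{111}=\lan1\ran_3$.

\subsection{Local Equations}\label{loc_sec}

Let $\fM$ be the stack of nodal genus-three curves $C$ whose stabilization is identified with~$\Sigma$.
Such a curve is $\Sigma$ with trees of rational curves attached, and $\fM$ is smooth of dimension zero.
Let $M$ be the stack of degree-$d$ stable maps $f\colon C\to\PP$ with $C\in\fM$.
We treat two settings together.

\begin{itemize}
\item \emph{Genus three.} The space is $M$, and the \emph{base} of a map is the component~$\Sigma$.
Put $A=H^1(\Sigma,\cO)=H^0(\Sigma,K_\Sigma)^*$.
For a local coordinate $z$ on~$\Sigma$, let $s(z)\in A$ be the functional $\omega\mapsto\omega/dz$.
Thus $s$ lifts the canonical embedding.
\item \emph{Genus zero.} The space is $W_1$, and the \emph{base} of a map is its marked component,
with the marked point at $z=\infty$. Put $s(z)=(1,z)\in\C^2$.
\end{itemize}

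Let $s_j=s^{(j-1)}/(j-1)!$. In both settings,
\begin{equation}\label{emb}
s_1(x),\,s_2(x)\ \text{are independent},\qquad
s(x),\,s(x')\ \text{are independent if }x\ne x'.
\end{equation}

A \emph{ghost} is a map which contracts its base, say to~$p$.
Removing the largest connected contracted subcurve containing the base leaves $k$ \emph{tails}.
They define a point of some $W(\e)$, and we call $\e$ the type of the ghost.
Let $Z$ be the reduced locus of ghosts and $Z(\e)\subset Z$ the locus of those of type~$\e$.
The fibers of $Z(\e)\to W(\e)$ parametrize the removed subcurve.
In genus three, they are the compactified configuration space of $k$ points on~$\Sigma$, of dimension~$k$.
In genus zero, they are $\ov M_{0,k+1}$, of dimension $k-2$.
At a general point of a fiber, the tails are attached directly to distinct points of the base.

Near a ghost, introduce the parameters $c_R,t_R,b,r$ as before,
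using $z$ as the coordinate on the base near the nodes.
Composing the substitutions~\eqref{glue} from the base to the $i$-th tail gives
$z=x_i+v_iz_i$, where $v_i$ is a product of some of the~$t_R$.
At the ghost itself, $v_i=0$ and $x_i$ is the point of the base over which the $i$-th tail lies.
In genus zero, stability implies that these points are not all equal.
Multiply each principal part by $s(z)\,dz$ and add the residues at the poles. The result is
\begin{equation}\label{nu}
\nu=\sum_{i,l}v_i\,s(x_i+v_i\beta_{il})\otimes\rho_{il}
=\sum_{i=1}^k\sum_{j\ge1}v_i^j\,s_j(x_i)\otimes\al_{ij}.
\end{equation}

In genus zero, \eqref{taylor} shows that $\nu$ consists of the first two Taylor coefficients
of $f-p$ at the marked point.
Globally, these form a section of a bundle $J$ on $W_1$, with
\begin{equation}\label{jet}
0\to T\otimes\LL^{2}\to J\to T\otimes\LL\to0 .
\end{equation}
The fiber of $J$ consists of the linear maps from the space of linear forms vanishing at $p$
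to $f^*\cO(1)\otimes\mathfrak m/\mathfrak m^3$, where $\mathfrak m$ is the ideal of the marked point.
The section is given by pull-back by~$f$.
In this setting, we denote by $\fc$ the part of the cycle $C(\nu)$ whose components lie over~$Z$.

In genus three, the cohomology of $f^*T$ is a perfect obstruction theory for $M$ over~$\fM$.
If it is represented by a map of bundles $E_0\to E_1$, then $[M]^{\rm vir}=0^![\mathfrak C]$
for an $E_0$-invariant cone $\mathfrak C\subset E_1$; see~\cite{BF,B}.
At a ghost, $H^1(C,f^*T)=A\otimes T_p$.
So the cokernel of $E_0\to E_1$ restricts on $Z$ to the vector bundle $A\otimes T$.
By invariance, the part of $[\mathfrak C]$ whose components lie over $Z$ is the pull-back of
a cycle on $A\otimes T|_Z$, of dimension $N+6$.
In this setting, we denote that cycle by~$\fc$.

\begin{prp}\label{chart}
Near a ghost, $M$ has a chart which is the zero scheme of the map
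$\nu\colon Y\to A\otimes\C^2$ given by~\eqref{nu}.
Here $Y$ is smooth, with coordinates $c_R,t_R,b,r$ and two more.
In this chart, $\fc$ is the part of $C(\nu)$ whose components lie over~$Z$.
\end{prp}

\begin{proof}
(1) The vector space $B=A\otimes\C^2=H^1(\Sigma,\cO^{\oplus2})$ parametrizes a family of
$\C^2$-torsors on~$\Sigma$.
Letting $\C^2$ act on $\PP$ by translations, we obtain a family of $\PP$-bundles over~$\Sigma$,
trivial at $0\in B$.
Let $\wt M\to B$ be the stack of stable maps to these bundles. Its fiber over $0$ is~$M$.

Near the ghost, a point of $\wt M$ consists of a curve $C\in\fM$, a class $\eta\in B$, and
a meromorphic section over $C$ of the torsor $\eta$, whose polar divisor $D$ consists of $d$ distinct smooth points.
We have $H^1(C,\cO)=A$.
By Serre duality, the connecting map of
$$0\to\cO_C\to\cO_C(D)\to\cO_D(D)\to0$$
is given by taking residues against holomorphic forms.
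Hence, with a suitable sign convention, a section with given principal parts exists if and only if $\eta=\nu$.
It is then unique up to a constant in~$\C^2$.
The same holds in families over any base.
So near the ghost $\wt M$ is smooth over $\fM$, of relative dimension $3d+2$.
It has a chart $Y$ as stated, in which the map to $B$ is~$\nu$.

(2) The cohomology of the pulled-back vertical tangent bundle is a perfect obstruction theory for
$\wt M$ over $\fM\times B$. It has rank $N$ and restricts to that of~$M$.
By~(1), the relative cotangent complex is $[\Omega_B\to\Omega_{\wt M/\fM}]$, which also has rank $3d+2-6=N$.
The mapping cone of the morphism from the former to the latter is a vector bundle placed in degree~$-2$.
It has rank zero, so the morphism is an isomorphism.
Restricting to~$M$, we may therefore take $E_0=T_{\wt M/\fM}$ and $E_1=B$,
with $\mathfrak C$ the normal cone of $M$ in~$\wt M$.
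The resulting map $B\to H^1(C,f^*T)$ is the Kodaira--Spencer map of our family of bundles.
At a ghost, it is the identification $A\otimes\C^2=A\otimes T_p$, up to sign.
\end{proof}

We now return to both settings.
Near a ghost $y$ of type~$\e$, let $u$ be the vector with entries
$$v_i\al_{i1},\ \ldots,\ v_i^{e_i-1}\al_{i,e_i-1},\ v_i^{e_i}\qquad(i=1,\ldots,k).$$
It has $2|\e|-k$ scalar entries.
The terms of~\eqref{nu} with $j\ge e_i$ are divisible by $v_i^{e_i}$.
Hence $\nu=\Phi u$ for a holomorphic matrix~$\Phi$, and the image of $\Phi(y)$ is
\begin{equation}\label{U}
U_y=\sum_{i=1}^k\Big(s_{e_i}(x_i)\otimes\ell_i+\sum_{j<e_i}s_j(x_i)\otimes T_p\Big).
\end{equation}
We call $y$ \emph{regular} if $\Phi(y)$ is injective, that is, if this sum is direct.
Let $\fc(\e)$ be the closure of the vector bundle $U$ over the regular part of~$Z(\e)$.

\begin{lmm}\label{cone}
Every component of $\fc(\e)$ occurs in $\fc$ with multiplicity $e_1\cdots e_k$.
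These are the only components of $\fc$ whose support has a regular ghost of type $\e$ as its general point.
\end{lmm}

\begin{proof}
By Lemma~\ref{coord} and the description of $Z(\e)\to W(\e)$,
the locus $Z(\e)$ has pure codimension $2|\e|-k$ in the smooth chart, in both settings.
This is also the rank of~$U$.
By (C1), the fiber of $\fc$ over a regular ghost $y$ lies in~$U_y$.
Comparing dimensions proves the second claim.
At a general point of $Z(\e)$, the $v_i$ and the $\al_{ij}$ with $j<e_i$ are part of a coordinate system,
and they cut out $Z(\e)$. The first claim now follows from (C1) and~(C2).
\end{proof}

\begin{lmm}\label{reg}
A ghost is regular in each of the following cases:
\begin{itemize}
\item[(a)] its type is $(1)$ or $(2)$;
\item[(b)] its type is $(1,1)$, and $x_1\ne x_2$ or $\ell_1\ne\ell_2$;
\item[(c)] its type is $(2,1)$ or $(1,1,1)$, the $\ell_i$ are distinct, and the $x_i$ are not all equal;
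\item[(d)] its type is $(3)$, and $x_1$ is not a flex of~$\Sigma$.
\end{itemize}
\end{lmm}

\begin{proof}
Cases (a) and (b) follow from~\eqref{emb}.
So does the case of type $(2,1)$, after splitting $T_p=\ell_1\oplus\ell_2$.
For type $(1,1,1)$, choose generators $w_i$ of $\ell_i$ with sum zero.
A relation $\sum\lambda_is(x_i)\otimes w_i=0$ says that the three vectors $\lambda_is(x_i)$ are equal,
so they vanish by~\eqref{emb}.
Finally, the flexes are the points where $s_1,s_2,s_3$ are dependent.
\end{proof}

\subsection{Description of $CR_3(\mu)$}

In this subsection we work in genus three.
Define $CR_3(\mu)=RT_{3,d}(\cdot;\mu)-n_{3,d}$.
The \emph{contribution} of an $(N+6)$-dimensional cycle $\fc'$ on $A\otimes T|_Z$ is the degree of
$H^N\cap0^!\fc'$.
It depends only on the push-forward of $\fc'$ under the proper map
\begin{equation}\label{push}
A\otimes T|_Z\longrightarrow|\cO(d)|\times(A\otimes T),
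\end{equation}
where the last factor is the total space of the bundle over~$\PP$.
Let $\kappa(\e)$ be the contribution of~$\fc(\e)$.

\begin{lmm}\label{CR_lmm}
The number $CR_3(\mu)$ is the contribution of~$\fc$.
\end{lmm}

\begin{proof}
(1) The stack $M$ is the fiber of $\ov M_3(\PP,d)\to\ov M_3$ over~$\Sigma$.
So the degree of $H^N\cap[M]^{\rm vir}$ is the algebraic Gromov--Witten invariant
with fixed domain and $N$ point conditions.
The invariants of Ruan and Tian obey a genus-reduction law and a splitting law \cite[(1.1), (1.2)]{RT},
and the algebraic invariants obey the same two laws~\cite{B}.
These laws express both invariants, in the same way, through the ordinary genus-zero invariants of~$\PP$.
The latter agree, since both count rational curves.
Thus $RT_{3,d}(\cdot;\mu)$ is the degree of $H^N\cap[M]^{\rm vir}$.

(2) Let $M^\circ\subset M$ be the open set where $C=\Sigma$ and $f$ is birational onto its image.
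For such a map, $L=f^*\cO(1)$ has three independent sections.
Hence either $d\ge5$ and $H^1(L)=0$, or $L=K_\Sigma$.
In the second case, the map $H^1(\cO)\to H^1(L)^{\oplus3}$ of the Euler sequence is dual to
the isomorphism $\C^3\to H^0(K_\Sigma)$ given by~$f$.
In both cases $H^1(f^*T)=0$.
So $M^\circ$ is smooth of dimension~$N$, and the components of $\mathfrak C$ over it contribute
$[\ov{M^\circ}]$ to the virtual class.
The number $\lan1\ran_{\ov{M^\circ}}$ is the degree of the evaluation map
$M^\circ\times\Sigma^N\to(\PP)^N$, which is~$n_{3,d}$.

(3) It remains to show that $\chi(M-M^\circ-Z)$ has dimension less than~$N$,
for then $H^N$ kills all other components not lying over~$Z$.
Integral plane curves of degree $\delta$ and geometric genus $h$ depend on at most
$3\delta+h-1$ parameters~\cite{H}.
Let $d_0>0$ be the degree of $f|_\Sigma$.
If $f|_\Sigma$ is birational onto its image, this image depends on at most $3d_0-4$ parameters, by~(2).
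Otherwise $f|_\Sigma$ covers its image $q\ge2$ times, and $d_0=q\delta$.
Then either $h=0$ and $q\ge3$, or $h\in\{1,2\}$ and $\delta\ge3$.
In both cases $3\delta+h-1<3d_0-4$.
If $d_0<d$, the rational components add at most $3(d-d_0)-1$ parameters.
Outside $M^\circ$, the total is therefore less than $3d-4$.
\end{proof}

\begin{prp}\label{CR_prp}
$CR_3(\mu)=2\kappa(2)+\kappa(1,1)+3\kappa(3)+2\kappa(2,1)+\kappa(1,1,1)+96\,m_3$.
\end{prp}

\begin{proof}
(1) Let $\fc'$ be a component of $\fc$ with nonzero contribution.
Let $y$ be a general point of its support, and let $\e$ be the type of~$y$.
The image of $\fc'$ under~\eqref{push} must have dimension $N+6$.
Over $Z(\e)$, the map~\eqref{push} factors through $A\otimes T|_{W(\e)}$.
By Lemma~\ref{coord}, it follows that $|\e|\le3$, and that the tails of $y$ are general in $W(\e)$ if $|\e|=3$.

By Lemma~\ref{cone}, the components with $y$ regular contribute
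$\sum_{|\e|\le3}e_1\cdots e_k\,\kappa(\e)$ in total.
The image of $\fc(1)$ in $A\otimes T$ lies in the five-dimensional variety of tensors $s(x)\otimes w$.
So the six-dimensional class $H^N\cap[\fc(1)]$ pushes forward to zero, and $\kappa(1)=0$.
By Lemma~\ref{reg}, an irregular $y$ falls under one of the next two cases.

(2) Suppose that $k\ge2$ and that all the tails lie over one point of~$\Sigma$.
Then $\Sigma$ meets a single rational component~$R$, which is contracted. Write $z=x+vz_R$.
Deleting $\Sigma$ gives a genus-zero ghost of the same type with base~$R$,
and this ghost is regular by Lemma~\ref{reg}.
Write its section~\eqref{nu} as $(\Phi_1u,\Phi_2u)$, with $(\Phi_1,\Phi_2)$ injective.
Formula~\eqref{nu} is linear in~$s$, and it is a holomorphic matrix times $u$ for any holomorphic~$s$.
Since
$$s(z)\,dz=\big(vs_1(x)+v^2s_2(x)z_R+O(v^3)\big)dz_R ,$$
the genus-three section is
$$\nu=v\,s_1(x)\otimes\Phi_1u+v^2s_2(x)\otimes\Phi_2u+O\big(|v|^3|u|\big).$$
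By~\eqref{emb}, $|\nu|\ge c|v|^2|u|$ near $y$, for some $c>0$.
Hence every limit of $\nu/\epsilon$ at $y$ lies in
$$s_1(x)\otimes T_p+s_2(x)\otimes\operatorname{Im}\Phi_2(y).$$
For fixed tails and varying~$x$, these spaces sweep out a set of dimension at most~$5$.
If $|\e|=3$, the tails depend on $N$ parameters.
If $\e=(1,1)$, then $\ell_1=\ell_2$, so the tails depend on at most $N+1$ parameters.
In that case $\operatorname{Im}\Phi_2(y)\subset\ell_1$, so the swept set has dimension at most~$4$.
Either way, the image of $\fc'$ under~\eqref{push} has dimension at most $N+5$.
This case therefore does not occur.

(3) Suppose that $\e=(3)$ and that the tail is attached at a flex.
If $d\le3$, then $W(3)$ is empty or consists of triple covers of lines;
so $m_3=0$ and there is no contribution.
Let $d\ge4$, and drop the index~$i$.
For a general tail, $\al_3$ and $\al_4$ are independent by Lemma~\ref{coord}.
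The Wronskian $\det(s_1,s_2,s_3)$ has a simple zero at the flex, and its derivative is $3\det(s_1,s_2,s_4)$.
So near the flex $s_1,s_2,s_4$ is a basis of~$A$, and
$s_3=\lambda_1s_1+\lambda_2s_2+\zeta s_4$, where $\zeta$ is a local coordinate vanishing at the flex.
Now~\eqref{nu} reads
$$\nu=s_1\otimes v\al_1'+s_2\otimes v^2\al_2'+v^3\zeta\,s_4\otimes\al_3+v^4\big(s_4\otimes\al_4+O(v)\big),$$
where $\al_1'=\al_1+v^2\lambda_1\al_3$ and $\al_2'=\al_2+v\lambda_2\al_3$.
This is an invertible matrix times $(v\al_1',v^2\al_2',v^3\zeta,v^4)$.
By (C1) and (C2), the whole bundle $A\otimes T$ over $\{\text{flex}\}\times W(3)$ occurs in $\fc$
with multiplicity~$4$.
It has dimension $N+6$, so no other component lies over this locus.
The $24$ flexes contribute $24\cdot4\,m_3$.
\end{proof}

\section{Rational Curves with Singularities}\label{sing_sec}

\subsection{Nodes and Cusps}

In this section we work in genus zero.
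On $P=\mathbb P(T)\times_{\PP}\mathbb P(T)$, the space of pairs of lines $\ell_1,\ell_2\subset T_p$,
put $\xi_i=c_1(T/\ell_i)$. Then
\begin{equation}\label{flag}
c_1(\ell_i)=3a-\xi_i,\qquad \xi_i(3a-\xi_i)=3a^2 .
\end{equation}
Let $X_{11}$ be the closure, over $W_2$, of the graph of the pair of tangent lines $(\ell_1,\ell_2)$ on $W(1,1)$.
Let $X_2$ be the closure, over $W_1$, of the graph of the tangent line $\ell$ on $W(2)$.
We map $X_2$ to the diagonal of $P$ and write $\xi=\xi_1=\xi_2$ on it.
On $W_2$, put $\sigma=\psi_1+\psi_2$.

Attaching two maps to a contracted three-pointed sphere defines a map $W_2\to W_1$,
under which $\psi$ pulls back to zero.
Consider the section $df$ of $T\otimes\LL$ on~$W_1$.
It vanishes on the loci $W(e)$ with $e\ge2$ and on the loci $Z(\e)$.
Of these, $W(2)$ and $Z(1,1)$ have codimension two, and the others have higher codimension.
Along $W(2)$, the section is $\al_1$.
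Along $Z(1,1)$, it is $v_1\al_{11}+v_2\al_{21}$ by~\eqref{nu}.
By Lemma~\ref{coord}, it is generically transverse along both. Therefore
\begin{equation}\label{cusp}
(3a^2+3a\psi+\psi^2)\cap[W_1]=\big[\ov{W(2)}\big]+[W_2].
\end{equation}
This holds in every positive degree.

\begin{lmm}\label{m21}
$m_{21}=\lan6a^2+3a\sigma+\psi_1^2+\psi_2^2\ran_2-3m_{111}$.
\end{lmm}

\begin{proof}
The projection from the space of ordered pairs to the first map is flat, since $\PP$ is homogeneous.
Pull back~\eqref{cusp} by it and multiply by~$H^N$.
The first term on the right gives~$m_{21}$.
The second counts triples with one distinguished member, and gives $3m_{111}$.
\end{proof}

\begin{lmm}\label{node}
$\lan\xi_1\xi_2\ran_{X_{11}}=\lan9a^2+3a\sigma+\psi_1\psi_2\ran_2$.
\end{lmm}

\begin{proof}
On $X_{11}$, the derivative $df_i$ is a section of $\ell_i\otimes\LL_i$.
If $D_i$ is its divisor, then $\xi_i=3a+\psi_i-D_i$.
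The image of $D_i$ in $W_2$ has codimension at least two, and that of $D_1\cap D_2$ has codimension at least four.
So $D_i$ and $D_1\cdot D_2$ push forward to zero, and $\xi_1\xi_2$ pushes forward to $(3a+\psi_1)(3a+\psi_2)$.
\end{proof}

\begin{lmm}\label{cusp2}
$\lan\xi^2+a^2\ran_{X_2}=\lan25a^2\psi^2+6a\psi^3\ran_1-\lan16a^2+3a\sigma\ran_2$.
\end{lmm}

\begin{proof}
(1) On $X_2$, the second Taylor coefficient is a section of $\ell\otimes\LL^2$.
If $D$ is its divisor, then $\xi=3a+2\psi-D$. By~\eqref{flag},
$$\xi^2+a^2=3a\xi-2a^2=7a^2+6a\psi-3aD .$$
By~\eqref{cusp} and $a^3=0$,
$$\lan7a^2+6a\psi\ran_{X_2}=\lan25a^2\psi^2+6a\psi^3\ran_1-\lan7a^2\ran_2 .$$
It remains to show that $\lan a\ran_D=\lan a(3a+\sigma)\ran_2$.

(2) The divisor $D$ lies over the ghosts and the loci $W(e)$ with $e\ge3$.
On a locus of weight at least three, the pair $(p,\chi)$ depends on at most $N$ parameters, so $aH^N$ vanishes.
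Only $Z(1,1)$ remains.
Near it, normalize $z$ so that $x_1=0$ and $x_2=1$.
By~\eqref{nu}, the two Taylor coefficients are
$$v_1\al_{11}+v_2\al_{21}\qquad\text{and}\qquad v_2\al_{21}+v_1^2\al_{12}+v_2^2\al_{22}.$$
Thus $\ov{W(2)}$ is the smooth locus where $\al_{21}=\lambda\al_{11}$ and $v_1=-\lambda v_2$ for some $\lambda\ne0$.
On it, the second coefficient is $v_2(\al_{21}+O(v_2))$.
So here $X_2=\ov{W(2)}$, and $D$ is the reduced divisor $v_2=0$.
This is the divisor $\det(df_1,df_2)=0$ in $W(1,1)$.
The complement of $W(1,1)$ in $W_2$ has codimension at least two,
so the closure of this divisor has class $3a+\sigma$.
\end{proof}

\subsection{Computation of $m_3$}

The number $m_3$ counts the rational curves through $\mu$ with a $(3,4)$-cusp.

\begin{lmm}\label{m3}
$m_3=\lan33a^2\psi^2+18a\psi^3+4\psi^4\ran_1-\lan\xi_1\xi_2\ran_{X_{11}}-2m_{21}-3m_{111}$.
\end{lmm}

\begin{proof}
(1) By~\eqref{jet},
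$$c_4(J)=(3a^2+3a\psi+\psi^2)(3a^2+6a\psi+4\psi^2)=33a^2\psi^2+18a\psi^3+4\psi^4 .$$
We compute $\lan c_4(J)\ran_1$ as the degree of $H^N\cap0^!C(\nu)$, one component at a time.
Away from the ghosts, the section $\nu=(\al_1,\al_2)$ is transverse by Lemma~\ref{coord},
and it contributes~$m_3$.
A component over the ghosts can contribute only if the image of its support under $\chi$
has dimension at least~$N$.
Its general ghost then has type $(1,1)$, or has type $(2,1)$ or $(1,1,1)$ and general tails.
Such ghosts are regular by Lemma~\ref{reg}.
By Lemma~\ref{cone}, it remains to evaluate $\fc(1,1)+2\fc(2,1)+\fc(1,1,1)$.

(2) For type $(1,1)$, normalize $x_1=0$ and $x_2=1$.
The basis $s(0),s(1)$ identifies $J$ with $T\oplus T$ and $U$ with $\ell_1\oplus\ell_2$.
So $U$ extends to a subbundle over $X_{11}$, and $\fc(1,1)$ contributes
$\lan c_2(J/U)\ran_{X_{11}}=\lan\xi_1\xi_2\ran_{X_{11}}$.

For type $(2,1)$ we have $U=J$, so $\fc(2,1)$ contributes~$m_{21}$.

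For type $(1,1,1)$, fix general tails.
Then $U$ is a rank-three subbundle of $J$ over $\ov M_{0,4}$.
On this curve $T$ is trivial and $\deg\LL=1$, so $\deg J=6$.
Each summand $s(x_i)\otimes\ell_i$ of $U$ projects isomorphically onto $\ell_i\otimes\LL$ in~\eqref{jet},
so $\deg U=3$.
Hence $\deg J/U=3$, and $\fc(1,1,1)$ contributes~$3m_{111}$.
\end{proof}

\section{Computation of $CR_3(\mu)$}\label{comp_sec}

\subsection{The Numbers $\kappa(3)$, $\kappa(2,1)$, and $\kappa(1,1,1)$}

We return to genus three.
Let $F$ be the quartic form on $A$ which defines the canonical curve $\Sigma\subset\mathbb P(A)$.
Given a basis $w_1,w_2$ of~$T_p$, we write an element of $A\otimes T_p$ as
$\eta=\eta_1\otimes w_1+\eta_2\otimes w_2$.

\begin{lmm}\label{wt3}
$\kappa(3)=12m_3$, \ $\kappa(2,1)=36m_{21}$, \ and \ $\kappa(1,1,1)=36m_{111}$.
\end{lmm}

\begin{proof}
In each case, $\kappa(\e)$ is $\lan1\ran_{\ov{W(\e)}}$ times the degree of $\fc(\e)$ over $A\otimes T|_{W(\e)}$.
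This degree is the number of tuples $(x_i)$ for which the space~\eqref{U} contains a general~$\eta$,
the tails being fixed and general.

(1) For type $(3)$, take $w_1\in\ell_1$.
The condition is that $\eta_2$ lie on the tangent line to $\Sigma$ at~$x_1$.
A smooth quartic has class $12$, so there are $12$ solutions.

(2) For type $(2,1)$, take $w_i\in\ell_i$.
The conditions are that $\eta_1$ lie on the tangent line at $x_1$ and that $\eta_2$ lie on the line $\ov{x_1x_2}$.
There are $12$ choices of $x_1$, and then $3$ choices of~$x_2$.

(3) For type $(1,1,1)$, take generators $w_i$ of $\ell_i$ with sum zero.
We must write $\eta=\sum q_i\otimes w_i$ with $F(q_i)=0$.
With $q=q_3$, this means that $q_1=q+\eta_1$, $q_2=q+\eta_2$, and
$$F(q)=0,\qquad F(q+\eta_1)-F(q)=0,\qquad F(q+\eta_2)-F(q)=0 .$$
These equations on $A\cong\C^3$ have degrees $4,3,3$.
A solution at infinity would be a point of $\Sigma$ whose tangent line contains both $\eta_1$ and~$\eta_2$,
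and there is none.
By B\'ezout's theorem there are $36$ solutions.
They form a general fiber of a map from the irreducible sixfold $\{F=0\}^3$ to $A\otimes T_p$.
So they are distinct, and in each of them the $q_i$ represent three distinct points of~$\Sigma$.
\end{proof}

\subsection{The Numbers $\kappa(1,1)$ and $\kappa(2)$}

\begin{lmm}\label{wt2}
$\kappa(1,1)=12\lan\xi_1\xi_2+a^2\ran_{X_{11}}$ \ and \ $\kappa(2)=12\lan\xi^2+a^2\ran_{X_2}$.
\end{lmm}

\begin{proof}
(1) On the total space of $A\otimes T$ over $P$, the expression $F(\eta\bmod\ell_i)$ is a section $F_i$
of the line bundle $(T/\ell_i)^{4}$.
Let $\Delta\subset P$ be the diagonal.
On the hypersurface $F_1=0$, the section $F_2$ vanishes over~$\Delta$.
Dividing by the equation of $\Delta$ gives a section of $(T/\ell_2)^{4}(-\Delta)$ on this hypersurface.
Let $K$ be its zero scheme.

Over a point with $\ell_1\ne\ell_2$, take $w_i\in\ell_i$.
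The fiber of $K$ is given by $F(\eta_1)=F(\eta_2)=0$.
A general point of it lies in $s(x_1)\otimes\ell_1+s(x_2)\otimes\ell_2$ for exactly one pair $(x_1,x_2)$.

Over a point with $\ell_1=\ell_2=\ell$, take $w_1\in\ell$.
The fiber of $K$ is given by $F(\eta_2)=dF_{\eta_2}(\eta_1)=0$.
Outside the three-dimensional locus $\eta_2=0$, this is the tangent bundle of the punctured cone over~$\Sigma$.
A general point of it lies in $s_1(x)\otimes T_p+s_2(x)\otimes\ell$ for exactly one~$x$.

(2) All fibers of $K$ are thus irreducible and generically reduced, of dimension four.
Comparing with~\eqref{U}, we see that $\fc(1,1)$ and $\fc(2)$ are birational to the pull-backs of $K$
to $X_{11}$ and~$X_2$, compatibly with~\eqref{push}.
These pull-backs are still cut out properly by the two sections, so their class is $4\xi_1(4\xi_2-[\Delta])$.
The diagonal is the zero locus of $\ell_1\to T/\ell_2$, and so $[\Delta]=\xi_1+\xi_2-3a$.
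By~\eqref{flag},
\[
4\xi_1\big(4\xi_2-[\Delta]\big)=12\xi_1\xi_2+4\xi_1(3a-\xi_1)=12(\xi_1\xi_2+a^2).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{CR_prp} and Lemmas~\ref{wt3} and~\ref{wt2},
$$\tfrac1{12}CR_3(\mu)=2\lan\xi^2+a^2\ran_{X_2}+\lan\xi_1\xi_2+a^2\ran_{X_{11}}+11m_3+6m_{21}+3m_{111}.$$
By Lemmas~\ref{node}, \ref{cusp2}, and~\ref{m3}, the right-hand side equals
$$\lan413a^2\psi^2+210a\psi^3+44\psi^4\ran_1-\lan121a^2+36a\sigma+10\psi_1\psi_2\ran_2-16m_{21}-30m_{111}.$$
By Lemma~\ref{m21}, this is
\[
\lan413a^2\psi^2+210a\psi^3+44\psi^4\ran_1
-\lan217a^2+84a\sigma+16(\psi_1^2+\psi_2^2)+10\psi_1\psi_2\ran_2+18\lan1\ran_3.\qedhere
\]
\end{proof}

\end{document}
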